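\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Mixing and uniqueness for third grade fluids]{Exponential mixing and the sharp uniqueness threshold for a class of stochastic third grade fluid equations in $2D$ and $3D$ bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

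\begin{abstract}
We study a class of third grade fluid equations with viscosity $\nu$ and material moduli $\alpha,\beta$ in a bounded domain $D\subset\R^d$, $d=2,3$, driven by a Lipschitz multiplicative noise. Well-posedness and the existence of an ergodic invariant measure were known for $\alpha^2<2\nu\beta$. First, we obtain them for every $\alpha$ in 2D and for $\alpha^2<6\nu\beta$ in 3D. Secondly, in this whole range and for an arbitrary force, we prove that the invariant measure is unique and exponentially mixing, uniformly over all initial data in $L^2$, if the noise acts on sufficiently many directions or has a strong linear component. Finally, we show by convex integration that the constant $6$ is optimal. Whenever $\alpha^2>6\nu\beta$, there are a smooth time-independent force and a smooth initial velocity for which the unperturbed 3D equations have infinitely many solutions in the energy class.
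\end{abstract}

\maketitle
{\footnotesize\textbf{MSC:} 35Q35, 35A02, 37A25, 37L40, 60H15, 76A05.}

\section{Introduction}

This paper deals with the long time statistics of a class of incompressible non-Newtonian fluids in a bounded domain with no-slip boundary condition. We address two questions. For which material moduli do the equations determine a Markov semigroup? When does this semigroup have a single statistical equilibrium?

Let us recall the model. The stress of a third grade fluid is a polynomial in the first three Rivlin--Ericksen tensors, the first of which is $A(y)=\nabla y+\nabla y^T$. Fosdick and Rajagopal \cite{FR} showed that compatibility with thermodynamics leaves four parameters, subject to $\nu,\alpha_1,\beta\ge0$ and $(\alpha_1+\alpha_2)^2\le24\nu\beta$. We consider the class $\alpha_1=0$, $\alpha_2=\alpha$, $\beta>0$. With a force $F$ and a noise $G(y)d\W$, the velocity solves
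\begin{equation}\label{I}
\begin{cases}
dy=\big(F-\nabla\mathbf P+\nu\Delta y-(y\cdot\nabla)y+\alpha\dv(A^2)+\beta\dv(|A|^2A)\big)dt+G(y)d\W,\\
\dv y=0\ \text{ in }D,\qquad y=0\ \text{ on }\partial D,\qquad y(0)=y_0,
\end{cases}
\end{equation}
where $A=A(y)$. The thermodynamic restriction becomes $\alpha^2\le24\nu\beta$.

Hamza and Paicu \cite{HP} solved the deterministic problem in $\R^3$ for $L^2$ data when $\alpha^2<2\nu\beta$. Under the same restriction, Tahraoui and Cipriano \cite[Theorems 3.1--3.3]{TC} proved that \eqref{I} is well posed and has an ergodic invariant measure; their paper is our starting point. The restriction is kept in the later works of Kinra and Cipriano \cite{KC} and of Kinra \cite{K} on random attractors and invariant measures in general domains. For the noise $G(y)d\W=\kappa y\,dW$, it is shown in \cite{K} that $\delta_0$ is the only invariant measure when $F=0$, and uniqueness for $F\neq0$ is stated there as an open problem.

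More is known about the ergodicity of related models. For the 2D Navier--Stokes equations we mention \cite{HM,GMR,BKS} for additive noise and \cite{O,FZ} for multiplicative noise. Barrera and T\"olle \cite{BT} proved exponential mixing for shear thickening power-law fluids when an additive noise is small relative to the viscosity. Bunting \cite{Bu} obtained uniqueness of the invariant measure for a 2D shear thickening model with multiplicative noise. These models do not contain the non-monotone term $\alpha\dv(A^2)$.

Our contribution has three parts.
\begin{enumerate}
\item We extend the results of \cite{TC} to all $\alpha$ in 2D and to $\alpha^2<6\nu\beta$ in 3D (Theorem \ref{T1}). This step is elementary, and the algebra behind it is known. The term $\dv(A^2)$ is a gradient in 2D. In 3D the constant $6$ corresponds to $\alpha_1=0$ in the monotonicity condition $3\alpha_1^2+4(\alpha_1+\alpha_2)^2\le24\nu\beta$ used for the general model; see \cite{BIP,NCT}.
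\item We prove uniqueness of the invariant measure and exponential mixing, with constants independent of the initial datum (Theorem \ref{T2}). The force and the Lipschitz constant of the noise need not be small. In bounded domains, this settles the problem of \cite{K} for every $F$ once $|\kappa|$ exceeds an explicit threshold (Corollary \ref{C}).
\item We prove that uniqueness of solutions fails in 3D for every $\alpha^2>6\nu\beta$ (Theorem \ref{T3}). Hence the constant $6$ cannot be increased, and thermodynamic compatibility does not ensure well-posedness. We know of no earlier non-uniqueness result for these equations.
\end{enumerate}

The proof of mixing follows the generalized coupling method of \cite{GMR,BKS}, with a contraction argument modelled on \cite{HMS}. It also uses the classical stabilizing effect of linear It\^o noise, see e.g.\ \cite{CLM}. The additional ingredient is Lemma \ref{Lstretch}, which bounds the accumulated stretching of the flow independently of the initial datum. The proof of non-uniqueness uses convex integration in the form developed by M\"uller and \v Sver\'ak \cite{MS}, with localized plane waves as in \cite{DLS}. For parabolic problems this method was used in \cite{MRS,KY}. The main work is to find a suitable configuration in the graph of the third grade stress, arbitrarily close to the threshold (Lemma \ref{Llegs}). The mechanism differs from that of \cite{BMS} for power-law fluids, where non-uniqueness comes from the convective term.

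Section \ref{S2} fixes the setting and the assumptions, and Section \ref{S3} states the results. Section \ref{S4} treats well-posedness and stability, Section \ref{S5} invariant measures and mixing, and Section \ref{S6} non-uniqueness.

\section{Framework of the study}\label{S2}

\subsection{Notation and functional spaces}
Let $D\subset\R^d$, $d=2,3$, be a bounded domain with smooth boundary. Let $\mathcal V$ be the space of divergence free fields in $C_c^\infty(D)^d$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We write $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|_p$ for the $L^p$ norm. Set
\[
X=\{u\in W_0^{1,4}(D)^d:\dv u=0\},\qquad\|u\|_X=\|A(u)\|_4 .
\]
By Korn's inequality this norm is equivalent to the $W^{1,4}$ norm. The embedding $X\hookrightarrow H$ is dense and compact, and we put $\|u\|_X=+\infty$ on $H\setminus X$. For $u\in V$ one has $\|A(u)\|_2^2=2\|\nabla u\|_2^2$.

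Let $\Sy$ be the space of symmetric traceless $d\times d$ matrices, with the product $A:B=\tr(AB^T)$. The traceless part of a matrix $B$ is denoted by $B_\circ$. Define $S:\Sy\to\Sy$ and $\N:X\to X'$ by
\[
S(A)=\nu A+\alpha(A^2)_\circ+\beta|A|^2A,\qquad
\langle\N(u),v\rangle=-\frac12\int_DS(A(u)):A(v)\,dx-\big((u\cdot\nabla)u,v\big).
\]
Then \eqref{I} reads $dy=(\N(y)+F)dt+G(y)d\W$.

\subsection{The noise}
Let $\W=\sum_kf_k\beta_k$ be a cylindrical Wiener process in a separable Hilbert space $\mathbb H$ with orthonormal basis $(f_k)$. It is defined on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm of operators from $\mathbb H$ to $H$.

\subsection{Assumptions}
Throughout, $\nu\ge0$ and $\beta>0$. Set
\[
\nu_*=\nu\quad\text{if }d=2,\qquad\nu_*=\nu-\frac{\alpha^2}{6\beta}\quad\text{if }d=3.
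\]
\begin{itemize}
\item[$\mathcal H_1$:] $\nu_*>0$, $F\in X'$, and $\|G(u)-G(v)\|_{HS}^2\le L\|u-v\|_2^2$ for all $u,v\in H$.
\end{itemize}
This includes the noise of \cite{TC}. There $G(u)f_k$ is the Leray projection of $\sigma_k(u(\cdot))$, where $\sigma_k(0)=0$ and $\sum_k|\sigma_k(a)-\sigma_k(b)|^2\le L|a-b|^2$. We measure the size of the data by
\[
R=\big(1+\|F\|_{X'}^{4/3}+\|G(0)\|_{HS}^2+L^2\big)^{1/4}.
\]
Unless stated otherwise, the positive constants $c,C,C_i$ depend only on $D,\nu,\alpha,\beta$. One such constant, $C_*$, is fixed in Lemma \ref{Lstab}. For mixing we use the following assumption.
\begin{itemize}
\item[$\mathcal H_2$:] There are a bounded operator $\B$ on $H$ and uniformly bounded operators $g(u):H\to\mathbb H$, with $(u,w)\mapsto g(u)w$ Borel, such that $G(u)g(u)=\B$ for all $u\in H$. Moreover, for some $\Lambda>C_*R^{8/5}$ and all $u\ne v$ in $X$,
\begin{equation}\label{ND}
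\nu_*\|\nabla w\|_2^2+2(\B w,w)+2\frac{\|\Delta_G^*w\|_{\mathbb H}^2}{\|w\|_2^2}-\|\Delta_G\|_{HS}^2\ge\Lambda\|w\|_2^2,
\end{equation}
where $w=u-v$ and $\Delta_G=G(u)-G(v)$.
\end{itemize}
The choice $\B=0$, $g=0$ is allowed. Concrete cases are given in Corollary \ref{C}.

\begin{lemma}\label{Lmon}
If $\nu_*>0$, then for $u,v\in X$ and $w=u-v$,
\begin{gather}
2\langle\N(u),u\rangle\le-\frac\beta4\|u\|_X^4,\qquad\|\N(u)\|_{X'}\le C(1+\|u\|_X^3),\label{coer}\\
2\langle\N(u)-\N(v),w\rangle\le-\nu_*\|\nabla w\|_2^2+C_1\|u\|_X^{8/5}\|w\|_2^2.\label{mon}
\end{gather}
\end{lemma}

\begin{proof}
For $A_1,A_2\in\Sy$, put $M=(A_1+A_2)/2$ and $E=A_1-A_2$. Expanding,
\[
(S(A_1)-S(A_2)):E=\nu|E|^2+2\alpha M:(E^2)_\circ+\beta\Big(|M|^2|E|^2+2(M:E)^2+\frac14|E|^4\Big).
\]
If $d=2$, then $(E^2)_\circ=0$. If $d=3$, then $\tr E^4=|E|^4/2$, so $|(E^2)_\circ|=|E|^2/\sqrt6$; moreover $\nu-2|\alpha||M|/\sqrt6+\beta|M|^2\ge\nu_*$. In both cases
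\[
(S(A_1)-S(A_2)):E\ge\nu_*|E|^2+\frac\beta4|E|^4 .
\]
Taking $A_2=0$ gives the first bound in \eqref{coer}. The second follows from H\"older's inequality.

The convective term contributes $-\int_DA(u)w\cdot w\,dx$ to the left side of \eqref{mon}. Since $V\hookrightarrow L^6$, this is at most
\[
\|u\|_X\|w\|_{8/3}^2\le C\|u\|_X\|w\|_2^{5/4}\|\nabla w\|_2^{3/4}\le\nu_*\|\nabla w\|_2^2+C_1\|u\|_X^{8/5}\|w\|_2^2 .
\]
The stress contributes at most $-2\nu_*\|\nabla w\|_2^2$.
\end{proof}

\section{Main results}\label{S3}

We use the same class of solutions as \cite[Definition 3.1 and Remark 3.1]{TC}.

\begin{defi}\label{Dsol}
A strong solution of \eqref{I} on $[0,T]$ is an adapted process with continuous paths in $H$ such that $\E\sup_{t\le T}\|y(t)\|_2^2+\E\int_0^T\|y\|_X^4dt<\infty$ and, almost surely,
\[
y(t)=y_0+\int_0^t(\N(y)+F)\,ds+\int_0^tG(y)\,d\W\quad\text{in }X',\qquad t\in[0,T].
\]
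\end{defi}

When the solution is unique, we write $P_t\varphi(u)=\E\varphi(y(t;u))$ for $u\in H$ and bounded Borel $\varphi$.

\begin{theorem}\label{T1}
Assume $\mathcal H_1$. For every $\mathcal F_0$-measurable $y_0\in L^2(\Omega;H)$, problem \eqref{I} has a unique global strong solution. The Markov semigroup $(P_t)$ is Feller and has an ergodic invariant measure. Every invariant probability measure $\mu$ satisfies $\int_H\|u\|_X^4\,\mu(du)\le CR^4$.
\end{theorem}

\begin{theorem}\label{T2}
Assume $\mathcal H_1$ and $\mathcal H_2$. Then $(P_t)$ has exactly one invariant probability measure $\mu$. There are $C_0,\gamma_0>0$, depending on the data, such that
\begin{equation}\label{mix}
\sup_{u\in H}\Big|P_t\varphi(u)-\int_H\varphi\,d\mu\Big|\le C_0e^{-\gamma_0t}\big(\|\varphi\|_\infty+\operatorname{Lip}\varphi\big)
\end{equation}
for all $t\ge0$ and all bounded Lipschitz functions $\varphi:H\to\R$.
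\end{theorem}

For a finite dimensional subspace $\mathcal G\subset H$, let
\[
\lambda(\mathcal G)=\inf\{\|\nabla w\|_2^2:\ w\in V,\ \|w\|_2=1,\ w\perp\mathcal G\}.
\]

\begin{cor}\label{C}
Under $\mathcal H_1$, the conclusions of Theorem \ref{T2} hold in each of the following cases.
\begin{enumerate}
\item[(a)] The vectors $G(u)f_k=g_k$, $k\le n$, do not depend on $u$, and their span $\mathcal G$ satisfies $\nu_*\lambda(\mathcal G)>L+C_*R^{8/5}$.
\item[(b)] $G(u)f_1=\kappa u$, the restriction of $G$ to $f_1^\perp$ satisfies the Lipschitz condition of $\mathcal H_1$ with a constant $L'$, and
\[
\kappa^2\ge C\big(1+\|F\|_{X'}^{8/15}+\|G(0)\|_{HS}^{4/5}+L'\big).
\]
In this case any two solutions driven by the same noise approach each other exponentially fast, almost surely.
\end{enumerate}
\end{cor}

If $(g_k)$ is any sequence with dense span in $H$, then $\lambda(\operatorname{span}(g_1,\dots,g_n))\to\infty$, because $V\hookrightarrow H$ is compact. So, by (a), every system considered in \cite{TC} becomes mixing after finitely many additive modes of arbitrarily small amplitude are added. Case (b) contains noises in the class of \cite{TC} itself, including the one-dimensional noise $\kappa y\,dW$ of \cite{K}.

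\begin{theorem}\label{T3}
Let $d=3$, $\alpha^2>6\nu\beta$, $G=0$ and $T>0$. There are a time-independent force $F\in C_c^\infty(D)^3$ and an initial velocity $y_0\in\mathcal V$ for which \eqref{I} has infinitely many deterministic solutions in the sense of Definition \ref{Dsol}. These solutions are continuous on $\overline D\times[0,T]$ and satisfy $A(y)\in L^\infty(D\times(0,T))$.
\end{theorem}

\begin{remark}
The solutions in Theorem \ref{T3} satisfy the energy equality, as every solution in this class does. Two questions are left open. We do not decide uniqueness of solutions at the endpoint $\alpha^2=6\nu\beta$ in 3D. We also do not treat noises too degenerate for $\mathcal H_2$, such as $\kappa y\,dW$ with small $\kappa$ and large $F$.
\end{remark}

\section{Strong solution and stability}\label{S4}

In Sections \ref{S4} and \ref{S5} we assume $\mathcal H_1$.

\subsection{Existence and uniqueness}\label{S41}
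We use the following special case of \cite[Theorem 5.1.3]{LR}. Let $a(t,\omega,\cdot):X\to X'$ be progressively measurable and hemicontinuous, and let $G$ be Lipschitz as in $\mathcal H_1$. Suppose that, for some constants $c,C>0$ and some nonnegative adapted $f\in L^1(\Omega\times(0,T))$,
\begin{gather*}
2\langle a(u)-a(v),u-v\rangle\le C(1+\|v\|_X^{8/5})\|u-v\|_2^2,\\
2\langle a(u),u\rangle\le f+C\|u\|_2^2-c\|u\|_X^4,\qquad\|a(u)\|_{X'}^{4/3}\le f+C\|u\|_X^4 .
\end{gather*}
Then $dy=a(y)dt+G(y)d\W$ has a unique solution in the class of Definition \ref{Dsol} for every $\mathcal F_0$-measurable $y_0\in L^2(\Omega;H)$.

By Lemma \ref{Lmon}, this applies to $a=\N+F$ and gives the first assertion of Theorem \ref{T1}. The argument also covers $F\in L^{4/3}(0,T;X')$ and the time-dependent coefficients $\sigma_k$ of \cite{TC}. By the Yamada--Watanabe theorem \cite[Appendix E]{LR}, the law of the solution does not depend on the stochastic basis.

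Given a solution $y$ and a bounded operator $\B$ on $H$, the same result provides a unique solution of the controlled equation
\begin{equation}\label{ctrl}
d\tilde y=\big(\N(\tilde y)+F+\B(y-\tilde y)\big)dt+G(\tilde y)d\W .
\end{equation}
Here one takes for $f$ a multiple of $1+\|y\|_2^2$.

\subsection{Estimates independent of the initial datum}
Let $y=y(\cdot;u)$ with $u\in H$, and put $Y=\|y\|_2^2$. We have $\|G(y)\|_{HS}^2\le2R^4+2R^2Y$ and $Y\le C\|y\|_X^2$. It\^o's formula \cite[Theorem 4.2.5]{LR}, \eqref{coer} and Young's inequality give
\begin{equation}\label{en}
dY\le\Big(-\frac\beta8\|y\|_X^4+CR^4\Big)dt+dm_t,\qquad d\langle m\rangle_t\le8R^2(R^2+Y)^2dt,
\end{equation}
where $dm_t=2(G(y)^*y,d\W)_{\mathbb H}$ defines a square integrable martingale. By Jensen's inequality, $\frac d{dt}\E Y\le-c(\E Y)^2+CR^4$. Therefore
\begin{equation}\label{down}
\sup_{u\in H}\E\|y(t;u)\|_2^2\le C(R^2+t^{-1}),\qquad t>0.
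\end{equation}

\begin{lemma}\label{Lstretch}
For every $u\in H$ there is a continuous martingale $M$, with $M_0=0$ and $\langle M\rangle_t\le CR^{6/5}t$, such that
\[
\int_0^t\|y\|_X^{8/5}ds\le C_2+C_2R^{8/5}t+M_t,\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
The function $\Phi(Y)=-5(R^2+Y)^{-1/5}$ is increasing and concave, takes values in $[-5,0]$, and has derivative $\Phi'(Y)=(R^2+Y)^{-6/5}$. By \eqref{en} and It\^o's formula,
\[
\frac\beta8\int_0^t\Phi'(Y)\|y\|_X^4ds\le5+CR^{8/5}t+\int_0^t\Phi'(Y)\,dm_s .
\]
The quadratic variation of the last term is at most $8R^2\int_0^t(R^2+Y)^{-2/5}ds\le8R^{6/5}t$. If $\|y\|_X\ge R$, then $R^2+Y\le C\|y\|_X^2$. Hence in all cases $\|y\|_X^{8/5}\le R^{8/5}+C\Phi'(Y)\|y\|_X^4$, and the lemma follows.
\end{proof}

\subsection{A stability estimate}

\begin{lemma}\label{Lstab}
Set $C_*=C_1C_2$. Suppose that \eqref{ND} holds for some bounded operator $\B$ and some $\Lambda\in\R$. Let $y=y(\cdot;u)$, and let $\tilde y$ solve \eqref{ctrl} with $\tilde y(0)=v$. Then
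\begin{equation}\label{stab}
\|y(t)-\tilde y(t)\|_2^2\le\|u-v\|_2^2\exp\big(C_*+(C_*R^{8/5}-\Lambda)t+N_t\big),\qquad t\ge0,
\end{equation}
where $N$ is a continuous martingale with $N_0=0$ and $\langle N\rangle_t\le CR^2t$.
\end{lemma}

\begin{proof}
Put $w=y-\tilde y$, $Q=\|w\|_2^2$ and $\Delta_G=G(y)-G(\tilde y)$. Define
\[
N'_t=2\int_0^t1_{\{Q>0\}}Q^{-1}(\Delta_G^*w,d\W)_{\mathbb H},
\]
so that $d\langle N'\rangle_t\le4L\,dt$. It\^o's formula, \eqref{mon} and \eqref{ND} give
\begin{align*}
dQ&\le\big(-\nu_*\|\nabla w\|_2^2+C_1\|y\|_X^{8/5}Q-2(\B w,w)+\|\Delta_G\|_{HS}^2\big)dt+Q\,dN'\\
&\le Q\Big((C_1\|y\|_X^{8/5}-\Lambda)dt+\tfrac12d\langle N'\rangle+dN'\Big).
\end{align*}
By the product rule, $Q_t\exp\big(-\int_0^t(C_1\|y\|_X^{8/5}-\Lambda)ds-N'_t\big)$ is nonincreasing. Now apply Lemma \ref{Lstretch} and set $N=N'+C_1M$.
\end{proof}

\begin{remark}\label{Rloc}
Inequality \eqref{ND} always holds with $\B=0$ and $\Lambda=-L$. The monotonicity of the weighted process in the proof only requires paths in $C([0,T];H)\cap L^4(0,T;X)$, and it can be used up to a stopping time. Thus two such processes which start from the same point and solve \eqref{I} up to a stopping time coincide up to that time.
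\end{remark}

\section{Invariant measures and exponential mixing}\label{S5}

\subsection{Proof of Theorem \ref{T1}}
Existence and uniqueness were shown in Subsection \ref{S41}. Lemma \ref{Lstab} with $\B=0$ and $\Lambda=-L$ gives
\[
\E\|y(t;u)-y(t;v)\|_2\le Ce^{CR^2t}\|u-v\|_2 .
\]
This implies the Feller property. The Markov property then follows from pathwise uniqueness in the standard way, as in \cite[Proposition 5.1]{TC}. By \eqref{en},
\begin{equation}\label{avg}
\E\int_0^t\|y(s;u)\|_X^4ds\le C\big(\|u\|_2^2+R^4t\big).
\end{equation}
Since $X\hookrightarrow H$ is compact, the Krylov--Bogoliubov theorem \cite[Section 3.1]{DZ} yields an invariant measure.

If $\mu$ is invariant, \eqref{down} at $t=1$ gives $\int\|u\|_2^2\,d\mu\le CR^2$. Integrating \eqref{avg} at $t=1$ against $\mu$ then gives $\int\|u\|_X^4\,d\mu\le CR^4$. The invariant measures therefore form a convex set which is tight and weakly closed. By the Krein--Milman theorem it has an extreme point, and extreme points are ergodic \cite[Section 3.2]{DZ}. \qed

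\subsection{Proof of Theorem \ref{T2}}
In this proof constants may depend on all the data in $\mathcal H_1$ and $\mathcal H_2$. They do not depend on the initial points $u,v$ or on the parameters $T,\delta,m$ introduced below.

\smallskip\noindent\emph{Step 1: the controlled solution.}
Let $y,\tilde y$ be as in Lemma \ref{Lstab}, and put $w=y-\tilde y$ and $2\gamma=\Lambda-C_*R^{8/5}>0$. Since $\langle N\rangle_t\le Ct$, the exponential martingale inequality gives $P(\sup_t(N_t-\gamma t)>r)\le e^{-cr}$. By \eqref{stab}, there is $p\in(0,1/2]$, independent of $u$ and $v$, such that
\begin{equation}\label{dec}
\|w(t)\|_2^2\le\Xi\,e^{-\gamma t}\|u-v\|_2^2\quad\text{for all }t\ge0,\qquad\E\,\Xi^p\le C,
\end{equation}
with a random variable $\Xi\ge1$. Let $h=g(\tilde y)w$, so that $G(\tilde y)h=\B w$. For $m>0$ let $\tau=\inf\{t:\int_0^t\|h\|_{\mathbb H}^2ds\ge m\}$. By \eqref{dec} and Markov's inequality,
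\begin{equation}\label{tau}
P(\tau<\infty)\le C\big(\|u-v\|_2^2/m\big)^p .
\end{equation}

\smallskip\noindent\emph{Step 2: change of measure.}
Fix $T>0$ and set
\[
\mathcal E=\exp\Big(-\int_0^{T\wedge\tau}(h,d\W)_{\mathbb H}-\frac12\int_0^{T\wedge\tau}\|h\|_{\mathbb H}^2ds\Big),\qquad\chi=(\mathcal E\wedge1)1_{\{\tau>T\}} .
\]
Then $\E\mathcal E=1$ and $\E\mathcal E^2\le e^m$. By Girsanov's theorem, $\W+\int_0^{\cdot\wedge T\wedge\tau}h\,ds$ is a cylindrical Wiener process under $\mathcal E\,dP$. Up to time $T\wedge\tau$, the process $\tilde y$ solves \eqref{I} driven by this noise. Remark \ref{Rloc} and uniqueness in law give
\[
P_T\varphi(v)\ge\E\big[\chi\,\varphi(\tilde y(T))\big]\qquad\text{for bounded Borel }\varphi\ge0.
\]

For $\delta\in(0,1]$ consider the metric $\rho(u,v)=1\wedge(\delta^{-1}\|u-v\|_2^p)$. Let $[\varphi]$ denote the Lipschitz constant of $\varphi$ with respect to $\rho$. Suppose $[\varphi]\le1$. After adding a constant we may assume $0\le\varphi\le1$, and then
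\[
P_T\varphi(u)-P_T\varphi(v)\le\E\rho(y(T),\tilde y(T))+1-\E\chi .
\]
The same applies to $1-\varphi$. Using \eqref{dec}, we obtain
\begin{equation}\label{key}
|P_T\varphi(u)-P_T\varphi(v)|\le C\delta^{-1}e^{-\gamma pT/2}\|u-v\|_2^p+1-\E\chi .
\end{equation}

\smallskip\noindent\emph{Step 3: nearby points.}
Let $0<\|u-v\|_2\le1$ and take $m=\|u-v\|_2$. By \eqref{tau},
\[
1-\E\chi\le P(\tau\le T)+\E|\mathcal E-1|\le C\|u-v\|_2^p+(e^m-1)^{1/2}\le C\|u-v\|_2^p .
\]
When $\rho(u,v)<1$, the right side of \eqref{key} is thus at most $C(e^{-\gamma pT/2}+\delta)\rho(u,v)$. Fix $\delta$ with $C\delta\le1/4$. For all large $T$ we get
\begin{equation}\label{near}
|P_T\varphi(u)-P_T\varphi(v)|\le\tfrac12\rho(u,v)\qquad\text{whenever }\rho(u,v)<1.
\end{equation}

\smallskip\noindent\emph{Step 4: distant points.}
By \eqref{down} there is $r$ such that $P(\|y(1;u)\|_2\le r)\ge1/2$ for all $u\in H$. Let $\|u\|_2,\|v\|_2\le r$. By \eqref{tau} we can fix $m$, depending on $r$ but not on $u,v,T$, such that $P(\tau<\infty)\le1/4$. By Chebyshev's inequality, the stochastic integral in $\mathcal E$ exceeds $2\sqrt m$ in modulus with probability at most $1/4$. Therefore
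\[
\E\chi\ge\tfrac12e^{-m/2-2\sqrt m}=:2\eps .
\]
For all large $T$, \eqref{key} gives $|P_T\varphi(u)-P_T\varphi(v)|\le1-\eps$ for such $u,v$. Now let $u,v\in H$ be arbitrary. Two independent solutions starting from $u$ and $v$ both lie in the ball of radius $r$ at time $1$ with probability at least $1/4$. Hence
\[
|P_{T+1}\varphi(u)-P_{T+1}\varphi(v)|\le1-\eps/4 .
\]

Together with \eqref{near} at time $T+1$, this shows $[P_{T+1}\varphi]\le(1-\eps/4)[\varphi]$ for a fixed large $T$. The oscillation of a function is at most its $\rho$-Lipschitz constant, and $P_t$ does not increase oscillation. Also $[\varphi]\le2\|\varphi\|_\infty+\operatorname{Lip}\varphi$. Consequently
\[
\sup_{u,v\in H}|P_t\varphi(u)-P_t\varphi(v)|\le(1-\eps/4)^{\lfloor t/(T+1)\rfloor}\big(2\|\varphi\|_\infty+\operatorname{Lip}\varphi\big).
\]
Integrating in $v$ against any invariant measure gives \eqref{mix}, and \eqref{mix} implies that this measure is unique. \qed

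\subsection{Proof of Corollary \ref{C}}
(a) Let $\Pi$ be the orthogonal projection of $H$ onto $\mathcal G$. There is a bounded operator $g_0:H\to\operatorname{span}(f_1,\dots,f_n)$ with $G(u)g_0=\Pi$ for all $u$. Take $g=jg_0$ and $\B=j\Pi$, where $j\in\mathbb N$. Then \eqref{ND} holds with $\Lambda=\Lambda_j-L$, where
\[
\Lambda_j=\inf\{\nu_*\|\nabla w\|_2^2+2j\|\Pi w\|_2^2:\ w\in V,\ \|w\|_2=1\}\le\nu_*\lambda(\mathcal G).
\]
Minimizers are bounded in $V$. Along a subsequence they converge, weakly in $V$ and strongly in $H$, to a unit vector orthogonal to $\mathcal G$. Thus $\Lambda_j\to\nu_*\lambda(\mathcal G)$, and $\mathcal H_2$ holds for large $j$.

(b) Take $\B=0$ and $L=\kappa^2+L'$. Since $\|\Delta_G^*w\|_{\mathbb H}^2\ge\kappa^2\|w\|_2^4$, inequality \eqref{ND} holds with $\Lambda=\kappa^2-L'$. On the other hand,
\[
R^{8/5}\le C\big(1+\|F\|_{X'}^{8/15}+\|G(0)\|_{HS}^{4/5}+L'+|\kappa|^{8/5}\big).
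\]
As $8/5<2$, the stated lower bound on $\kappa^2$ implies $\Lambda>C_*R^{8/5}$. Since $\B=0$, the process $\tilde y$ solves \eqref{I}, and \eqref{dec} gives the last assertion. \qed

\section{Loss of uniqueness above the threshold}\label{S6}

In this section $d=3$ and $\alpha^2>6\nu\beta$. We treat the strain and the stress as independent unknowns, and then force the pair onto the graph
\[
\mathcal K=\{(A,S(A)):A\in\Sy\}\subset Z:=\Sy\times\Sy
\]
by adding fast oscillations. Write $\xi\odot\eta=\xi\otimes\eta+\eta\otimes\xi$. For a unit vector $\xi$ let
\[
E_\xi=\{\xi\odot\eta:\eta\perp\xi\}\subset\Sy,\qquad Z_\xi=E_\xi\times E_\xi^\perp .
\]
A matrix $\Theta\in\Sy$ belongs to $E_\xi^\perp$ exactly when $\Theta\xi$ is parallel to $\xi$. The elements of $Z_\xi$ will be the amplitudes of plane waves with normal $\xi$.

We say that a set of vectors \emph{positively spans} $Z$ if every nonzero linear functional on $Z$ is positive on at least one of them. By compactness of the unit sphere, such a set contains a finite subset with the same property. For finite sets the property is preserved by small perturbations, by positive rescaling of each vector, and by linear isomorphisms.

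\subsection{The geometry of the stress}
The polynomial $\nu+2\alpha a+6\beta a^2$ has minimum $\nu-\alpha^2/(6\beta)<0$, attained at $a=-\alpha/(6\beta)$. Taking $a$ of the same sign and slightly larger modulus, we obtain
\begin{equation}\label{a}
\alpha a<0,\qquad\nu+2\alpha a+6\beta a^2<0,\qquad\alpha a+6\beta a^2>0 .
\end{equation}
Fix such an $a$, put $n=e_3$, and define
\[
M=a(I-3n\otimes n),\qquad z_\theta=(M,S(M)+\theta M),\quad\theta\ge0 .
\]

\begin{lemma}\label{Llegs}
There are a bounded open neighbourhood $U_0$ of $z_0$, a number $\theta_0>0$, finitely many unit vectors $\xi_j$, and bounded continuous maps $\Gamma_j:U_0+Z_{\xi_j}\to\mathcal K$ such that:
\begin{enumerate}
\item[(i)] $d_j(z):=\Gamma_j(z)-z\in Z_{\xi_j}$, and $\Gamma_j$ is invariant under translations by $Z_{\xi_j}$;
\item[(ii)] for $0<\theta\le\theta_0$ we have $z_\theta\in U_0$, and the vectors $d_j(z_\theta)$ positively span $Z$.
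\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to critical points.}
The map $S$ is the gradient on $\Sy$ of $\Psi(A)=\frac\nu2|A|^2+\frac\alpha3\tr A^3+\frac\beta4|A|^4$. For $B\in E_\xi$ put
\[
e(B)=\Psi(M+B)-\Psi(M)-S(M):B .
\]
The points of $\mathcal K\cap(z_\theta+Z_\xi)$ are the points $(M+B,S(M+B))$ for which $B$ is a critical point of $e(B)-\theta M:B$ on $E_\xi$.

Suppose that $B$ is a nondegenerate critical point of $e$. Nondegeneracy means that the tangent space of $\mathcal K$ at $(M+B,S(M+B))$ meets $Z_\xi$ only at $0$. Both spaces have dimension $5$. So the quotient map $\pi:Z\to Z/Z_\xi$ restricts to a diffeomorphism from a neighbourhood of that point in $\mathcal K$ onto a neighbourhood of $\pi z_0$. The map $\Gamma=(\pi|_{\mathcal K})^{-1}\circ\pi$ is then smooth and satisfies (i), and it is bounded if $U_0$ is small. We call it the branch through $B$.

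\smallskip\noindent\emph{Step 2: three branches.}
Let $(m,k)$ be any orthonormal pair in $n^\perp$. Set
\[
\xi=\cos\phi\,m+\sin\phi\,n,\qquad\zeta=-\sin\phi\,m+\cos\phi\,n,\qquad B=\xi\odot\eta,\quad\eta=sk+r\zeta,
\]
and $\omega=-3a\sin\phi\cos\phi$. Then $B^2=(s^2+r^2)\xi\otimes\xi+\eta\otimes\eta$, $\tr B^3=0$, $|M|^2=6a^2$, and
\[
|B|^2=2(s^2+r^2),\qquad M:B=2\omega r,\qquad M:B^2=a\big((2-3\sin^2\phi)s^2-r^2\big).
\]
It follows that
\begin{align*}
e(B)&=\tfrac12(\nu+\beta|M|^2)|B|^2+\alpha M:B^2+\tfrac\beta4(2M:B+|B|^2)^2\\
&=c_1s^2+c_2r^2+\beta q^2,
\end{align*}
where
\[
q=s^2+r^2+2\omega r,\qquad c_1=\nu+6\beta a^2+\alpha a(2-3\sin^2\phi),\qquad c_2=\nu+6\beta a^2-\alpha a .
\]
We restrict to $|\phi|\le\phi_0$ with $\phi_0>0$ small. By \eqref{a}, $c_1<0<c_2$, and $c_2-c_1=-3\alpha a\cos^2\phi$.

The point $B=0$ is critical, with nondegenerate Hessian $\operatorname{diag}(2c_1,2c_2+8\beta\omega^2)$. On its branch, the critical point of $e-2\theta\omega r$ is $\theta B^0+O(\theta^2)$, where
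\[
B^0=\frac{\omega}{c_2+4\beta\omega^2}\,\xi\odot\zeta .
\]

Where $s\neq0$ we may use $(q,r)$ as coordinates, and then $e=c_1q+\beta q^2+(c_2-c_1)r^2-2c_1\omega r$. For $\phi_0$ small this gives two nondegenerate critical points $B^\pm$, determined by
\begin{equation}\label{crit}
q=-\frac{c_1}{2\beta},\qquad r=\frac{c_1\omega}{c_2-c_1}=\frac{c_1}{\alpha}\tan\phi,\qquad s=\pm\sqrt{q-r^2-2\omega r}\neq0 .
\end{equation}
Observe that
\begin{equation}\label{signs}
M:B^0>0>M:B^\pm\qquad\text{for }0<|\phi|\le\phi_0 .
\end{equation}

Define $J(B,\Theta)=(B,\Theta-DS(M)B)$, a linear isomorphism of $Z$, and
\[
\mathcal R(B)=S(M+B)-S(M)-DS(M)B=\alpha(B^2)_\circ+\beta|B|^2M+\beta(2M:B+|B|^2)B .
\]
By \eqref{crit}, $\mathcal R(B)=\alpha(B^2)_\circ+\beta|B|^2M-c_1B$ for $B=B^\pm$. As $\theta\downarrow0$,
\begin{align*}
\theta^{-1}J(\Gamma(z_\theta)-z_\theta)&\to(B^0,-M)&&\text{on the branch through }0,\\
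J(\Gamma(z_\theta)-z_\theta)&\to(B^\pm,\mathcal R(B^\pm))&&\text{on the branches through }B^\pm .
\end{align*}
Let $\mathcal D$ be the set of all these limits, for all pairs $(m,k)$ and all $|\phi|\le\phi_0$. It suffices to show that $\mathcal D$ positively spans $Z$. Indeed, we then select a finite positively spanning subset, and the corresponding branches satisfy (ii) for small $\theta_0$.

\smallskip\noindent\emph{Step 3: positive spanning.}
Let $\ell(B,\Theta)=P:B+Q:\Theta$, with $P,Q\in\Sy$, be nonnegative on $\mathcal D$. We must show that $P=Q=0$.

The set $\mathcal D$ is invariant under conjugation by rotations about $n$. Averaging $\ell$ over these rotations replaces $(P,Q)$ by a pair $(bM,b'M)$, which is still nonnegative on $\mathcal D$. At $\phi=0$ we have $B^0=0$, so $b'\le0$. Also at $\phi=0$,
\[
M:B^\pm=0,\qquad M:\mathcal R(B^\pm)=2s^2(\alpha a+6\beta a^2)>0,
\]
so $b'\ge0$. Hence $b'=0$, and \eqref{signs} gives $b=0$. In particular $Q:M=0$. Moreover, $\ell$ is nonnegative with mean zero on each orbit in $\mathcal D$, so $\ell=0$ on $\mathcal D$.

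Evaluating $\ell$ at $(B^0,-M)$ gives, for $0<|\phi|\le\phi_0$,
\[
0=\xi\cdot P\zeta=\cos2\phi\;m\cdot Pn+\tfrac12\sin2\phi\,(n\cdot Pn-m\cdot Pm).
\]
Thus $m\cdot Pn=0$ and $m\cdot Pm=n\cdot Pn$ for all unit $m\perp n$. As $P$ is traceless, $P=0$.

It follows that $Q:\mathcal R(B^\pm)=0$. At $\phi=0$, the matrix $\mathcal R(B^\pm)$ is the sum of $-c_1s\,m\odot k$ and a multiple of $M$. Hence $m\cdot Qk=0$ for all orthonormal pairs in $n^\perp$. Together with $Q:M=0$ and $\tr Q=0$, this shows that $Q=b''\,m\odot n$ for some $b''\in\R$ and some unit $m\perp n$. For this $m$ we have $Q:\mathcal R(B^\pm)=2b''\,m\cdot\mathcal R(B^\pm)n$. By \eqref{crit},
\[
m\cdot\mathcal R(B^\pm)n=\alpha s^2\sin\phi\cos\phi-c_1r\cos2\phi=-\frac{\bar c_1(\alpha^2+2\beta\bar c_1)}{2\alpha\beta}\,\phi+o(\phi),
\]
where $\bar c_1$ is the value of $c_1$ at $\phi=0$. Since $-\alpha^2/(6\beta)\le\bar c_1<0$, the coefficient of $\phi$ is nonzero. Therefore $b''=0$.
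\end{proof}

Let $U\subset Z$ be bounded and open. A closed segment $[z^-,z^+]\subset U$, possibly a single point, is called \emph{admissible} if $z^+-z^-\in Z_\xi$ for some $\xi$. Define functions on $U$ by $f_0(A,\Sigma)=|\Sigma-S(A)|$ and
\[
f_{i+1}(z)=\inf\big\{\lambda f_i(z^+)+(1-\lambda)f_i(z^-)\big\}.
\]
The infimum is over all admissible segments and all $\lambda\in[0,1]$ with $z=\lambda z^++(1-\lambda)z^-$. The $f_i$ are bounded and nonincreasing in $i$. They are upper semicontinuous, by induction, because small translates of admissible segments are admissible.

\begin{lemma}\label{LU}
There is a bounded open set $U$, containing $z_\theta$ for all $0<\theta\le\theta_0$, on which $f_i\to0$ pointwise.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\theta_0]$. In this proof $c$ and $C$ may depend on $\theta$. By Lemma \ref{Llegs}(ii) and continuity, there is an open ball $\mathbb B_\theta\subset U_0$, with centre $z_\theta$ and radius $\varrho$, such that
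\[
\max_j\ell\cdot d_j(z)\ge c|\ell|,\qquad|d_j(z)|\le C\qquad\text{for all }z\in\mathbb B_\theta,\ \ell\in Z .
\]
Let $0<\tau<\min\{\varrho/(2C),c\varrho/C^2\}$. We claim that
\begin{equation}\label{back}
\text{for every }z\in\mathbb B_\theta\text{ there is }j\text{ with }z-\tau d_j(z)\in\mathbb B_\theta .
\end{equation}
If $|z-z_\theta|\le\varrho/2$, any $j$ works. Otherwise choose $j$ with $(z-z_\theta)\cdot d_j(z)\ge c\varrho/2$. Then $|z-\tau d_j(z)-z_\theta|^2\le|z-z_\theta|^2-\tau c\varrho+\tau^2C^2<\varrho^2$.

Define
\[
U=\big\{z+\lambda d_j(z):\ 0<\theta\le\theta_0,\ z\in\mathbb B_\theta,\ 0\le\lambda<1,\ j\text{ arbitrary}\big\}.
\]
This set is bounded. By Lemma \ref{Llegs}(i), its part corresponding to fixed $\theta,\lambda,j$ equals
\[
\big\{z'\in U_0+Z_{\xi_j}:\ (1-\lambda)^{-1}(z'-\lambda\Gamma_j(z'))\in\mathbb B_\theta\big\}.
\]
Hence $U$ is open.

The limit $f_\infty=\lim f_i$ satisfies $0\le f_\infty\le f_0$ and is convex along admissible segments. For $z\in\mathbb B_\theta$, the function $f_0$ tends to $0$ at the endpoint $\Gamma_j(z)$ of the segment $[z,\Gamma_j(z))\subset U$. Therefore
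\begin{equation}\label{leg}
f_\infty(z+\lambda d_j(z))\le(1-\lambda)\sup_{\mathbb B_\theta}f_\infty,\qquad z\in\mathbb B_\theta,\ 0\le\lambda<1 .
\end{equation}
Given $z\in\mathbb B_\theta$, let $z'=z-\tau d_j(z)$ be as in \eqref{back}. Then $d_j(z')=(1+\tau)d_j(z)$, so $z=z'+\frac\tau{1+\tau}d_j(z')$. By \eqref{leg}, $\sup_{\mathbb B_\theta}f_\infty\le(1+\tau)^{-1}\sup_{\mathbb B_\theta}f_\infty$. Thus $f_\infty=0$ on $\mathbb B_\theta$, and \eqref{leg} gives $f_\infty=0$ on $U$.
\end{proof}

\subsection{Subsolutions and their perturbation}
Let $D_0$ be a ball with closure in $D$. Choose $y_0\in\mathcal V$ with $y_0(x)=\frac12Mx$ on $D_0$, for example the curl of a cut-off vector potential of this linear field. Then $A(y_0)=M$ on $D_0$. Choose a nonzero $\vartheta\in C_c^\infty(D_0)$ with $0\le\vartheta\le\theta_0$, and set
\[
\Sigma_0=S(A(y_0))+\vartheta M,\qquad F=\dv(y_0\otimes y_0-\Sigma_0),\qquad\mathcal O=\{\vartheta>0\}\times(0,T).
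\]
Note that $F\in C_c^\infty(D)^3$. A \emph{subsolution} is a smooth pair $(u,\Sigma):\overline D\times[0,T]\to\R^3\times\Sy$ such that
\begin{itemize}
\item $\dv u=0$, and $\partial_tu+\dv(u\otimes u-\Sigma)-F$ is a spatial gradient;
\item $(u,\Sigma)=(y_0,\Sigma_0)$ outside a compact subset of $\mathcal O$;
\item $(A(u),\Sigma)\in U$ at every point of $\mathcal O$.
\end{itemize}
By Lemma \ref{LU}, $(y_0,\Sigma_0)$ is a subsolution. Every subsolution satisfies $\Sigma=S(A(u))$ in $(D\times(0,T))\setminus\mathcal O$.

\begin{lemma}\label{Lpert}
For every subsolution $(u,\Sigma)$ and every $\eps>0$ there is a subsolution $(u',\Sigma')$ with
\[
\|u'-u\|_\infty\le\eps,\qquad\int_{\mathcal O}|\Sigma'-S(A(u'))|\,dx\,dt\le\eps .
\]
\end{lemma}

\begin{proof}
Write $z=(A(u),\Sigma)$ and $z'=(A(u'),\Sigma')$.

\smallskip\noindent\emph{Step 1: localized plane waves.}
Let $(B,\Theta)\in Z_\xi$ with $B=\xi\odot\eta$, $\eta\perp\xi$. Put $\Theta'=\Theta-(\xi\cdot\Theta\xi)I$, so that $\Theta'\xi=0$ and $\Theta'_\circ=\Theta$. Let $\chi\in C_c^\infty(\mathcal O)$. Let $h$ be smooth and $1$-periodic with mean zero, and let $h_l$ be its $l$-th periodic primitive with mean zero. Writing $\partial_\xi=\xi\cdot\nabla$ and $\partial_\eta=\eta\cdot\nabla$, define for large $N$
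\begin{gather*}
\psi=N^{-4}\chi\,h_4(N\xi\cdot x),\qquad v=\eta\,\partial_\xi\psi-\xi\,\partial_\eta\psi,\qquad w=\Delta v,\\
\varphi=N^{-2}\chi\,h_2(N\xi\cdot x),\qquad\mathcal T=(\partial_\xi^2\varphi)\Theta'-\xi\odot(\Theta'\nabla\partial_\xi\varphi)+(\Theta':\nabla^2\varphi)\,\xi\otimes\xi .
\end{gather*}
Direct differentiation gives $\dv v=\dv w=0$, $w=\dv A(v)$ and $\dv\mathcal T=0$. Set
\[
u'=u+w,\qquad\Sigma'=\Sigma+\big(\mathcal T+A(\partial_tv)+u\odot w+w\otimes w\big)_\circ .
\]
This pair has the first two properties of a subsolution, and it differs from $(u,\Sigma)$ only on $\operatorname{supp}\chi$. Since $\eta\perp\xi$ and $\Theta'\xi=0$, we have, uniformly,
\begin{equation}\label{wave}
u'-u=O(N^{-1}),\qquad z'=z+\chi\,h(N\xi\cdot x)\,(B,\Theta)+O(N^{-1}).
\end{equation}

\smallskip\noindent\emph{Step 2: lowering the index.}
We claim that for $i\ge0$ and $\eps\in(0,1)$ there is a subsolution with $\|u'-u\|_\infty\le\eps$ and
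\begin{equation}\label{lower}
\int_{\mathcal O}f_i(z')\le\int_{\mathcal O}f_{i+1}(z)+C\eps,
\end{equation}
where $C$ depends only on $|\mathcal O|$ and $\sup_Uf_0$.

Let $p\in\mathcal O$ be a Lebesgue point of $f_{i+1}\circ z$. Choose an admissible segment and $\lambda$ with
\[
z(p)=\lambda z^++(1-\lambda)z^-,\qquad\lambda f_i(z^+)+(1-\lambda)f_i(z^-)\le f_{i+1}(z(p))+\eps .
\]
Choose $\delta>0$ such that the $2\delta$-neighbourhood of the segment lies in $U$, and $f_i\le f_i(z^\pm)+\eps$ within distance $2\delta$ of $z^\pm$. Every sufficiently small closed cube $\mathcal Q\subset\mathcal O$ centred at $p$ satisfies
\[
|z-z(p)|<\delta\ \text{ on }\mathcal Q,\qquad|\mathcal Q|f_{i+1}(z(p))\le\int_{\mathcal Q}f_{i+1}(z)+\eps|\mathcal Q| .
\]
By Vitali's covering theorem, finitely many disjoint such cubes cover $\mathcal O$ up to a set of measure at most $\eps$.

In each cube apply Step 1 with $(B,\Theta)=z^+-z^-$. Take $0\le\chi\le1$ supported in the interior of $\mathcal Q$ and equal to $1$ on a subcube of measure at least $(1-\eps)|\mathcal Q|$. Take for $h$ a mollification of the periodic step function which equals $1-\lambda$ on $(0,\lambda)$ and $-\lambda$ on $(\lambda,1)$, differing from it on a set of measure at most $\eps$ per period. Then $z(p)+\chi h\,(z^+-z^-)$ stays on the segment.

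For large $N$, \eqref{wave} shows that $z'\in U$ on $\mathcal Q$ and $\|u'-u\|_\infty\le\eps$. Moreover, $z'$ is within $2\delta$ of $z^+$ and of $z^-$ on disjoint subsets of $\mathcal Q$ of measures at least $(\lambda-3\eps)|\mathcal Q|$ and $(1-\lambda-3\eps)|\mathcal Q|$, respectively. Hence $\int_{\mathcal Q}f_i(z')\le\int_{\mathcal Q}f_{i+1}(z)+C\eps|\mathcal Q|$. Summing over the cubes gives \eqref{lower}.

\smallskip\noindent\emph{Step 3: conclusion.}
By Lemma \ref{LU} and dominated convergence, $\int_{\mathcal O}f_l(z)\le\eps/2$ for some $l$. Apply Step 2 successively with $i=l-1,\dots,0$ and sufficiently small errors.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Fix $\eps>0$ and start from $(u_0,\Sigma_0)=(y_0,\Sigma_0)$. By Lemma \ref{Lpert} we construct subsolutions $(u_k,\Sigma_k)$ such that, with $A_k=A(u_k)$,
\begin{gather*}
\|u_{k+1}-u_k\|_\infty\le2^{-k-1}\eps,\qquad\|\Sigma_{k+1}-S(A_{k+1})\|_{L^1}\le2^{-k},\\
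|(A_{k+1}-A_k,A_j)_{L^2}|\le2^{-k}\quad\text{for }j\le k .
\end{gather*}
Here the norms and products are taken on $D\times(0,T)$. The last condition can be met because, after an integration by parts, its left side is at most a constant depending on $u_j$ times $\|u_{k+1}-u_k\|_\infty$.

The sequence $u_k$ converges uniformly to a continuous field $y$ with $y(0)=y_0$ and $\|y-y_0\|_\infty\le\eps$. Since $U$ is bounded, $A_k$ and $\Sigma_k$ are uniformly bounded. For $l>k$,
\[
0\le\|A_l-A_k\|_{L^2}^2\le\|A_l\|_{L^2}^2-\|A_k\|_{L^2}^2+2^{2-k}.
\]
This shows first that the bounded sequence $\|A_k\|_{L^2}$ converges, and then that $(A_k)$ is a Cauchy sequence in $L^2$. By the uniform bounds, $A_k\to A(y)$ and $\Sigma_k\to S(A(y))$ in $L^q$ for every $q<\infty$, and $A(y)\in L^\infty$. Korn's inequality gives $y\in L^\infty(0,T;X)$. Passing to the limit in
\[
(u_k(t)-y_0,v)=\int_0^t\big[(u_k\otimes u_k-\Sigma_k,\nabla v)+(F,v)\big]ds,\qquad v\in X,
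\]
we find that $y$ is a solution in the sense of Definition \ref{Dsol}.

The time-independent field $y_0$ is not itself a solution. Otherwise $\dv(\vartheta M)=a\nabla\vartheta-3a(\partial_3\vartheta)e_3$ would be a gradient. This would force $\partial_1\partial_3\vartheta=0$, which is impossible for a nonzero function with compact support. So for every $\eps>0$ there is a solution with $0<\|y-y_0\|_\infty\le\eps$, and there are infinitely many solutions. \qed

\end{document}
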